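# A short proof of the Ghosh–Gültepe criterion for hyperbolic free-by-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Gültepe characterized, in terms of attracting laminations, when high powers of finitely many outer automorphisms of a free group generate a free group with hyperbolic extension. We give a short proof of both directions. It uses only bounded cancellation, the existence of relative train track maps, the combination theorem and the linear isoperimetric inequality. Brinkmann's theorem, the case of one automorphism, is reproved along the way.

## 1. Introduction

Let $F$ be a free group of finite rank at least 3, identified with its group of inner automorphisms. For $Q\le \mathrm{Out}(F)$, let $E_Q$ be the preimage of $Q$ in $\mathrm{Aut}(F)$. If $Q$ is free, then $E_Q\cong F\rtimes\widehat Q$ for every lift $\widehat Q\le\mathrm{Aut}(F)$ of $Q$.

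An automorphism or outer automorphism $\phi$ is *atoroidal* if no positive power of it fixes a nontrivial conjugacy class. We write $\mathcal L^\pm(\phi)$ for the set of attracting laminations of $\phi$ and of $\phi^{-1}$.

**Theorem** (Ghosh–Gültepe [GG25, Theorem 1.1]). *Let $\phi_1,\dots,\phi_k\in\mathrm{Out}(F)$ be exponentially growing, with $\phi_i^a\ne\phi_j^b$ for all $i\neq j$ and all nonzero integers $a,b$. The following are equivalent.*

1. *Each $\phi_i$ is atoroidal, and $\mathcal L^\pm(\phi_i)\cap\mathcal L^\pm(\phi_j)=\emptyset$ for $i\ne j$.*
2. *There is $M>0$ such that, for all $m_i\ge M$, the group $Q=\langle\phi_1^{m_1},\dots,\phi_k^{m_k}\rangle$ is free and $F\rtimes\widehat Q$ is hyperbolic.*

### Previous results

The case $k=1$ is Brinkmann's theorem [Bri00] together with the combination theorem [BF92]. Brinkmann's proof uses improved relative train tracks and an analysis of Nielsen paths. Feighn and Handel [FH18, Appendix] gave another proof using weak attraction theory.

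For fully irreducible automorphisms, (1)⇒(2) goes back to Bestvina, Feighn and Handel [BFH97]; see also Dowdall and Taylor [DT18]. For reducible automorphisms, versions of it were proved by Uyanik [Uya19], using completely split train tracks (CTs) and north–south dynamics on currents, and by Ghosh [Gho23] and Ghosh–Mj [GM22], using weak attraction theory.

The proof of (1)⇒(2) in [GG25] invokes the main theorem of [GG23]. That theorem rests on CTs, the nonattracting subgroup systems and weak attraction theory of [BFH00, HM20], legality estimates, and a relative combination theorem. The proof of (2)⇒(1) uses Cannon–Thurston maps, Mitra's ending laminations [Mit97] and their description in [Gho20].

### What is new

The contribution of this paper is the proof, which needs none of that machinery. To an automorphism $\Phi$ we attach the set $N(\Phi)$ of lines containing no segment that grows under $\Phi$. There are three steps.

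- If $N(\Phi)\cap N(\Psi)=\emptyset$, then high powers of $\Phi$ and $\Psi$ satisfy the flaring inequality. This follows by cutting a word into blocks (Lemma 3).
- If $\Phi$ is atoroidal, then $N(\Phi)\cap N(\Phi^{-1})=\emptyset$ (Proposition 5). A pigeonhole argument with medians in a tree replaces the analysis of Nielsen paths and the induction over strata. This is the only place where a train track appears.
- The set $N(\Phi^{-1})$ contains every attracting lamination of $\Phi$, and its minimal sublaminations are attracting (Proposition 6). This follows from the definition of an attracting lamination, and it replaces weak attraction theory.

The converse implication is then an area estimate for one loop.

We do not need the standing assumption of [GG25] that the $\phi_i$ are rotationless. The proof also shows that $Q$ has rank $k$ for large exponents, and that (1) follows once the conclusion of (2) holds for one tuple of positive exponents.

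Several ideas are borrowed. The cores of Section 3 are Handel and Mosher's operation $f_{\#\#}$, which they also used to find attracting laminations without train tracks [HM09, §7.1]. The flaring inequality comes from [Mos97, BFH97]. Using one train track map to study both $\Phi$ and $\Phi^{-1}$ follows [Bri00], where the idea is credited to Lustig. Deducing flaring from area goes back to Gersten [Ger98].

## 2. Definitions and quoted results

Fix a basis of $F$, with word length $|\cdot|$ and Cayley tree $T$. A *segment* is a finite geodesic $\sigma=[x,y]$ between vertices, and $|\sigma|$ is its length. A *line* is an unoriented bi-infinite geodesic, or equivalently a pair of distinct points of $\partial F$. The sets of lines containing a given segment form a basis for a topology, and $\mathrm{Aut}(F)$ acts on lines by homeomorphisms.

A *lamination* $Z$ is a nonempty closed $F$-invariant set of lines, called its *leaves*. A *$Z$-segment* is a segment of a leaf. The set of lines through a vertex is compact. This gives the following principle, by translating long segments so that their middles lie near a fixed vertex and taking a limit.

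> **(K)** Let $\mathcal P$ be an $F$-invariant set of segments, closed under taking subsegments. If $\mathcal P$ contains arbitrarily long $Z$-segments, then some leaf of $Z$ has all its segments in $\mathcal P$.

By compactness, a nested family of laminations has nonempty intersection. So, by Zorn's lemma, every lamination contains a minimal one.

Following [BFH00, Definition 3.1.5], an *attracting lamination* of $\Phi\in\mathrm{Aut}(F)$, or of its outer class, is the closure of the $F$-orbit of a line $\beta$ with three properties.

- $\beta$ is birecurrent: each of its segments has infinitely many translates in each of its ends.
- For some $p\ge1$ there is an open $F$-invariant set $U$ with $\Phi^pU\subset U$, such that the sets $\Phi^{pn}U$, $n\ge0$, form a basis for the $F$-invariant neighbourhoods of $\beta$.
- $\beta$ is not the axis of a generator of a periodic free factor of rank one.

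An attracting lamination of $\Phi$ is also one of $\Phi^m$ for every $m\ge1$.

We use the standard facts that a hyperbolic group contains no $\mathbb Z^2$ and satisfies a linear isoperimetric inequality. We also use the following three results.

**Bounded cancellation** [Coo87; BFH00, Lemma 2.3.1]. *Let $h$ be an automorphism of $F$ acting on the vertices of $T$, or a lift to universal covers of a homotopy equivalence of finite graphs. There is a constant $B(h)$ such that $d(hy,[hx,hz])\le B(h)$ whenever $y\in[x,z]$. Here $x$ and $z$ may be ends.*

**Relative train tracks** [BH92, Theorem 5.12 and Lemma 5.8]. *Every element of $\mathrm{Out}(F)$ is represented by a homotopy equivalence $f:G\to G$ of a finite graph, taking vertices to vertices, with subgraphs $\emptyset=G_0\subset\dots\subset G_t=G$ such that $f(G_r)\subset G_r$. Call the edges of $G_r$ not in $G_{r-1}$ the $r$-edges, and write $f^n_\#\sigma$ for the tightened image of a path $\sigma$. For each $r$, one of the following holds.*

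- **(a)** *For every edge $e$ of $G_r$ and every $n\ge1$, the path $f^n_\#e$ crosses $r$-edges at most once in total.*
- **(b)** *There is a set of forbidden turns, and there are constants $c>0$ and $\lambda>1$, with the following property. Call a reduced edge path in $G_r$ legal if it makes no forbidden turn. If $\sigma$ is legal and crosses $r$-edges $j$ times, then $f^n_\#\sigma$ is legal and crosses $r$-edges at least $c\lambda^nj$ times.*

Alternative (a) covers strata whose transition matrix is zero or a permutation matrix. Alternative (b) covers exponentially growing strata, where our "legal" is the usual "$r$-legal".

**Combination theorem** [BF92]. *Let the free group $F_k$ with basis $t_1,\dots,t_k$ act on $F$ by automorphisms. Suppose that*
$$\max\{|s(g)|,|s'(g)|\}\ge2|g|$$
*for all $g\in F$ and all distinct $s,s'\in\{t_1^{\pm1},\dots,t_k^{\pm1}\}$. Then $F\rtimes F_k$ is hyperbolic.*

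This is the "$2k-1$ out of $2k$" form used in [Mos97, BFH97]. To match it with the flare condition of [BF92], take a geodesic $q_{-n},\dots,q_n$ in $F_k$. The widths $w_i=|q_i^{-1}(g)|$ satisfy $\max\{w_{i-1},w_{i+1}\}\ge2w_i$, so $\max\{w_{-n},w_n\}\ge2^nw_0$. The widths of a $\rho$-thin hallway over this geodesic differ from such a sequence by an amount bounded in terms of $\rho$ and $n$.

## 3. Growing segments

For $\Phi\in\mathrm{Aut}(F)$ and a segment $\sigma$, define the *core*
$$\Phi\langle\sigma\rangle=\bigcap_{[x,y]\supset\sigma}[\Phi x,\Phi y].$$
It is the part of the image of $\sigma$ that survives cancellation however $\sigma$ is extended. It is a segment or is empty, and we give the empty set length 0. It increases with $\sigma$, and its length depends only on the $F$-orbit of $\sigma$.

**Lemma 1.** *Cores have the following properties.*

- **(C1)** *If $\sigma$ lies in a line $\ell$, then $\Phi\langle\sigma\rangle\subset\Phi\ell$.*
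- **(C2)** *$\Psi\langle\Phi\langle\sigma\rangle\rangle\subset(\Psi\Phi)\langle\sigma\rangle$.*
- **(C3)** *$\Phi\langle[x,y]\rangle$ contains all edges of $[\Phi x,\Phi y]$ except at most $B(\Phi)$ at each end. In particular, $|\Phi\langle\sigma\rangle|\to\infty$ as $|\sigma|\to\infty$, and every segment of a line $\Phi\ell$ lies in the core of a segment of $\ell$.*
- **(C4)** *If $\sigma_1,\dots,\sigma_q\subset[1,g]$ are pairwise edge-disjoint, then $\sum_i|\Phi\langle\sigma_i\rangle|\le|\Phi g|$.*

*Proof.* For (C1), let $x$ and $y$ tend to the two ends of $\ell$. Property (C2) is immediate from the definition, and (C3) is bounded cancellation.

For (C4), all the cores lie in $[1,\Phi g]$. Given $i\ne j$, choose a vertex $y\in[1,g]$ with, say, $\sigma_i\subset[1,y]$ and $\sigma_j\subset[y,g]$. An edge common to the two cores would lie in all three sides of the triangle with vertices $1,\Phi y,\Phi g$. This is impossible in a tree. ∎

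Say that $\sigma$ *grows under $\Phi$* if $|\Phi^n\langle\sigma\rangle|\to\infty$ as $n\to\infty$. Any segment containing a growing segment also grows. If $\sigma$ grows under $\Phi^p$ for some $p\geq 1$, then it grows under $\Phi$, by (C2) and (C3) applied to $\Phi,\dots,\Phi^{p-1}$. Put
$$N(\Phi)=\{\text{lines containing no segment that grows under }\Phi\}.$$

**Lemma 2.** *The set $N(\Phi)$ is closed and $F$-invariant, and $\Phi N(\Phi)=N(\Phi)$.*

*Proof.* The first two claims are clear. Let $\varepsilon=\pm1$, and suppose that $\Phi^\varepsilon\ell$ contains a growing segment $\tau$. By (C3), $\tau\subset\Phi^\varepsilon\langle\sigma\rangle$ for some $\sigma\subset\ell$. By (C2), $\Phi^n\langle\tau\rangle\subset\Phi^{n+\varepsilon}\langle\sigma\rangle$. So $\sigma$ grows, and $\ell\notin N(\Phi)$. ∎

**Lemma 3.** *Let $\Phi,\Psi$ be atoroidal, with $N(\Phi)\cap N(\Psi)=\emptyset$.*

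1. *There is $R\geq1$ such that every segment of length $R$ grows under $\Phi$ or under $\Psi$.*
2. *There is $M$ such that $\max\{|\Phi^mg|,|\Psi^ng|\}\ge2|g|$ for all $g\in F$ and all $m,n\ge M$.*

*Proof.* Part 1 is (K), applied to the lamination of all lines and the segments that grow under neither automorphism.

There are finitely many orbits of segments of length $R$. So for all large $m,n$, every such segment satisfies $|\Phi^m\langle\sigma\rangle|+|\Psi^n\langle\sigma\rangle|\ge8R$. If $|g|\ge R$, cut $[1,g]$ into blocks of length $R$ and a remainder. By (C4),
$$|\Phi^mg|+|\Psi^ng|\ge8R\lfloor|g|/R\rfloor\ge4|g|.$$
For each of the finitely many $g$ with $0<|g|<R$, the elements $\Phi^mg$ are pairwise distinct, so $|\Phi^mg|\to\infty$. ∎

We will recognize growing segments by the following test.

**Lemma 4.** *Let $Z$ be a lamination with $\Phi Z=Z$. Suppose that, for some $n\ge1$ and some constant $A$, one of the inequalities*
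$$\text{(i)}\ \ d(\Phi^nx,\Phi^ny)\ge3\,d(x,y)-A,\qquad\text{(ii)}\ \ d(\Phi^nx,\Phi^ny)\le\tfrac13\,d(x,y)+A$$
*holds for all $Z$-segments $[x,y]$. Then all sufficiently long $Z$-segments grow, under $\Phi$ in case (i) and under $\Phi^{-1}$ in case (ii).*

*Proof.* Let $\sigma$ be a long $Z$-segment. In case (i), put $\tau=\Phi^n\langle\sigma\rangle$. Then $|\tau|\ge2|\sigma|$ by (C3).

In case (ii), put $\tau=\Phi^{-n}\langle\sigma\rangle$. By (C3), $\Phi^n$ sends the endpoints of $\tau$ to within a bounded distance of those of $\sigma$. Applying (ii) to $\tau$ gives $|\sigma|\le|\tau|/3+\text{const}$, so again $|\tau|\ge2|\sigma|$.

In both cases $\tau$ is a $Z$-segment by (C1), so we can iterate. By (C2), $\sigma$ grows under $\Phi^n$ or $\Phi^{-n}$ respectively. ∎

## 4. Every line grows forwards or backwards

**Proposition 5.** *If $\Phi$ is atoroidal, then $N(\Phi)\cap N(\Phi^{-1})=\emptyset$.*

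*Proof.* Suppose not. By Zorn's lemma, choose $Z\subset N(\Phi)\cap N(\Phi^{-1})$ minimal among laminations with $\Phi Z\subset Z$. Minimality gives $\Phi Z=Z$. We will verify the hypothesis of Lemma 4. This is a contradiction, because no $Z$-segment grows under $\Phi$ or $\Phi^{-1}$.

Take a relative train track map $f:G\to G$ for the outer class of $\Phi$. Lift it to the universal cover $\widetilde G$, with edges of length 1, so that $f(gx)=\Phi(g)f(x)$. We realize lines in $\widetilde G$, where (K) holds as well.

An orbit map $F\to\widetilde G$ is a quasi-isometry. It sends each line to within uniformly bounded Hausdorff distance of its realization, and it intertwines $\Phi^n$ with $f^n$ up to an additive error depending on $n$. So it suffices to prove for $f^n$ either (i) with an arbitrarily large factor in place of $3$, or (ii) with an arbitrarily small factor in place of $\frac13$.

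Let $r$ be least such that some leaf of $Z$ projects into $G_r$. Such leaves form a lamination that $\Phi$ maps into itself, so by minimality all leaves project into $G_r$. No leaf projects into $G_{r-1}$. By (K), there is $C_0$ such that every $Z$-segment of length $C_0$ crosses an $r$-edge.

**Case 1: alternative (b) holds and some leaf of $Z$ is legal.** The legal leaves form a lamination that $\Phi$ maps into itself, so all leaves are legal. For every $Z$-segment $[x,y]$ we get
$$d(f^nx,f^ny)\ge c\lambda^n\lfloor d(x,y)/C_0\rfloor .$$
This is (i) with an arbitrarily large factor.

**Case 2: otherwise.** There is a constant $C$, independent of $n$, such that
$$|f^n_\#e\cap\ell'|\le C\quad\text{for every edge $e$ over $G_r$ and every leaf $\ell'$ of $Z$.}\tag{1}$$
Indeed, under (a) this intersection crosses at most one $r$-edge, so its length is less than $2C_0$. Under (b) it is legal, and legal $Z$-segments have bounded length by (K).

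Fix an integer $D\ge2$. Let $P$ be the number of $F$-orbits of ordered triples of vertices of $\widetilde G$ of diameter at most $D$, and put $L=PD^2$. Write $\|g\|$ for translation length on $\widetilde G$. Only finitely many conjugacy classes have translation length below a given bound, and no nontrivial class is periodic. So we can fix $n\geq1$ such that
$$\|\Phi^ng\|>CL\quad\text{whenever }g\ne1\text{ and }\|g\|\le L.\tag{2}$$

Let $x_0,\dots,x_L$ be consecutive vertices of a leaf $\ell$ of $Z$. Let $p_i$ be the nearest-point projection of $f^nx_i$ to the leaf $\Phi^n\ell$. If $p_i\ne p_{i+1}$, then $[p_i,p_{i+1}]\subset[f^nx_i,f^nx_{i+1}]$. So (1) gives
$$d(p_i,p_{i+1})\le C.$$

Cut $[x_0,x_L]$ into $PD$ windows of length $D$. Call a window *active* if $p_i$ takes at least three values on it. In each active window, choose an ordered triple of vertices $x_i$ whose points $p_i$ are distinct. The median of the $f^n$-images of this triple is the middle one of those three points $p_i$.

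We claim that at most $P$ windows are active. Otherwise some $g\in F$ carries the triple of one window to the triple of another. Then $g\ne1$, because distinct windows share at most one vertex, and $\|g\|\le L$. By equivariance, $\Phi^n(g)$ carries the first median to the second. Both medians are among $p_0,\dots,p_L$, so $\|\Phi^ng\|\le CL$. This contradicts (2).

The point $p_i$ is displaced by at most $CD$ across an active window, and by at most $C$ across any other window. Hence
$$d(p_0,p_L)\le P\cdot CD+PD\cdot C=\frac{2C}{D}\,L.$$
Now cut an arbitrary $Z$-segment $[x,y]$ into blocks of length $L$ and a remainder, and add up the displacements of the projections. By bounded cancellation, $f^nx$ and $f^ny$ lie within $B(f^n)$ of their projections. Thus
$$d(f^nx,f^ny)\le\frac{2C}{D}\,d(x,y)+CL+2B(f^n).$$
Since $D$ was arbitrary, this is (ii) with an arbitrarily small factor. ∎

Proposition 5 and Lemma 3, with $\Psi=\Phi^{-1}$, already give Brinkmann's theorem that atoroidal automorphisms are hyperbolic.

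## 5. Attracting laminations

**Proposition 6.** *Let $\Phi$ be atoroidal, and put $Y=N(\Phi^{-1})$.*

1. *Every attracting lamination of $\Phi$ is contained in $Y$.*
2. *Every minimal lamination contained in $Y$ is an attracting lamination of $\Phi$.*
3. *There are constants $\epsilon_n\to0$ and $A_n$ such that $|\Phi^{-n}g|\le\epsilon_n|g|+A_n$ for all large $n$ and all $Y$-segments $[1,g]$.*

*Proof.* **Part 1.** Let $\beta$, $U$ and $p$ be as in the definition, and let $\sigma\subset\beta$ have length $s\geq1$. Axes are dense in the space of lines, so $U$ contains the axis of some $g\ne1$.

For every large multiple $n$ of $p$, the axis of $h=\Phi^ng$ contains a translate of $\sigma$. Any subword of length $s$ read along this axis occurs in the reduced word $h^s$, up to inversion. So $[1,h^s]$ contains a translate of $\sigma$, and
$$|\Phi^{-n}\langle\sigma\rangle|\le|\Phi^{-n}(h^s)|=|g^s|.$$
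Thus $\sigma$ does not grow under $\Phi^{-1}$. Hence $\beta\in Y$, and $Y$ contains the closure of its $F$-orbit.

For the other two parts, take $R$ from Proposition 5 and Lemma 3(1). Every $Y$-segment of length $R$ grows under $\Phi$, and there are finitely many orbits of them. So there are numbers $r_n\to\infty$ such that
$$|\Phi^n\langle\sigma\rangle|\ge r_n\quad\text{for every $Y$-segment $\sigma$ of length $R$.}\tag{3}$$

**Part 2.** We first show that $Y$ contains only finitely many minimal laminations. Let $\Lambda_1,\dots,\Lambda_q$ be distinct ones. They are pairwise disjoint, so by (K) the segments shared by two of them have bounded length. Choose $n$ with $r_n$ above this bound. By (3) and (C1), no two of the laminations $\Phi^{-n}\Lambda_i\subset Y$ share a segment of length $R$. So $q$ is at most the number of orbits of such segments.

Now let $\Lambda\subset Y$ be minimal. Since $\Phi$ permutes the minimal laminations in $Y$, we can choose $p\ge1$ with $\Phi^p\Lambda=\Lambda$ and $r_p\ge R$. Let $U$ be the open $F$-invariant set of lines that contain a $\Lambda$-segment of length $R$. By (3) and (C1), we have $\Phi^pU\subset U$, and every line in $\Phi^{pn}U$ contains a $\Lambda$-segment of length at least $r_{pn}$.

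Let $\sigma$ be a $\Lambda$-segment. The leaves containing no translate of $\sigma$ form a proper closed $F$-invariant subset of $\Lambda$, which is empty by minimality. By (K), every sufficiently long $\Lambda$-segment contains a translate of $\sigma$. It follows that any leaf $\beta$ is birecurrent, that its orbit is dense in $\Lambda$, and that the open sets $\Phi^{pn}U\supset\Lambda$ form a basis for its $F$-invariant neighbourhoods.

Finally, suppose $\beta$ is the axis of some $g\neq1$, which we may take not to be a proper power. The orbit of an axis is closed, so it equals $\Lambda$. Then $\Phi^pg$ is conjugate to $g^{\pm1}$, contrary to atoroidality. So $\Lambda$ is an attracting lamination.

**Part 3.** Let $[1,g]$ be a $Y$-segment, and put $\tau=\Phi^{-n}\langle[1,g]\rangle$. This core lies in a line of $Y$ and in $[1,\Phi^{-n}g]$. Cut it into blocks of length $R$ and a remainder. Then (3), and (C4) for $\Phi^n$, give $r_n\lfloor|\tau|/R\rfloor\le|g|$. By (C3), whenever $r_n>0$,
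$$|\Phi^{-n}g|\le|\tau|+2B(\Phi^{-n})\le\frac R{r_n}\,|g|+R+2B(\Phi^{-n}).\qquad∎$$

## 6. Proof of the Theorem

### (1) implies (2)

Choose representatives $\Phi_i\in\mathrm{Aut}(F)$ of the $\phi_i$. We claim that the $2k$ sets $N(\Phi_i^{\pm1})$ are pairwise disjoint. For the two sets with the same index, this is Proposition 5. If two sets with indices $i\ne j$ met, their intersection would contain a minimal lamination. By Proposition 6(2), it would belong to $\mathcal L^\pm(\phi_i)\cap\mathcal L^\pm(\phi_j)$, which is empty.

Choose $M$ so that Lemma 3(2) holds for all these pairs. Let $m_i\ge M$, and let $F_k$ act on $F$ by $t_i\mapsto\Phi_i^{m_i}$. By the combination theorem, $F\rtimes F_k$ is hyperbolic.

If some $w\ne1$ in $F_k$ acted as conjugation by $h\in F$, then $h^{-1}w$ and any nontrivial element of $F$ would generate $\mathbb Z^2$. So $F_k\to\mathrm{Out}(F)$ is injective. Its image $Q$ is therefore free of rank $k$, and $F\rtimes\widehat Q\cong E_Q\cong F\rtimes F_k$ is hyperbolic.

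### (2) implies (1)

Fix one tuple of positive exponents for which $Q$ is free and $E_Q=F\rtimes\widehat Q$ is hyperbolic. Each $\phi_i$ has infinite order, being exponentially growing. If $\phi_i$ had a periodic class $[g]$ with $g\neq1$, some positive power of $\phi_i^{m_i}$ would have a representative in $E_Q$ fixing $g$. Together with $g$ it would generate $\mathbb Z^2$. So each $\phi_i$ is atoroidal.

Suppose that $i\ne j$ and that a line $\ell$ is a leaf both of a member of $\mathcal L^\pm(\phi_i)$ and of a member of $\mathcal L^\pm(\phi_j)$. Let $\Phi,\Psi\in\widehat Q$ be the lifts of $\phi_i^{\pm m_i}$ and $\phi_j^{\pm m_j}$, with the signs chosen so that these laminations are attracting for $\Phi^{-1}$ and $\Psi^{-1}$ respectively.

By Proposition 6(1), $\ell\in N(\Phi)\cap N(\Psi)$. By Proposition 6(3), there are constants $\epsilon_n\to0$ and $A_n$ such that, for large $n$, every word $g$ read along $\ell$ satisfies
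$$|\Phi^ng|+|\Psi^ng|\le\epsilon_n|g|+A_n.\tag{4}$$
We show that this violates the linear isoperimetric inequality.

Present $E_Q$ using the basis $X$ of $F$, a basis $S$ of $\widehat Q$, and the relations $sxs^{-1}=s(x)$ for $s\in S$ and $x\in X$. Since $\Phi$ and $\Psi$ have no common power, the sequences $\Phi^{-n}$ and $\Psi^{-n}$ converge to different ends of the Cayley tree of $\widehat Q$. So for all large $n$, the geodesic $\gamma_n$ from $\Phi^{-n}$ to $\Psi^{-n}$ contains a fixed edge $e$. Orient $e$ so that its label is some $s\in S$, and let $q$ be its terminal vertex.

For $1\ne g\in F$, consider the loop in the Cayley graph of $E_Q$ with corners
$$\Phi^{-n},\quad\Psi^{-n},\quad g\Psi^{-n},\quad g\Phi^{-n}.$$
Its sides are $\gamma_n$, the reduced $X$-word $\Psi^n(g)$, the reverse of $g\gamma_n$, and the reduced $X$-word $\Phi^n(g)^{-1}$. Exactly two of its edges project to $e$ under $E_Q\to\widehat Q$, namely $e$ and $ge$.

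The two $s$-edges of a relator cell have the same projection, and their terminal vertices are joined by one $X$-edge. So in any van Kampen diagram for the loop, the $s$-corridor starting at $e$ ends at $ge$. One side of this corridor is an $X$-path from $q$ to $gq$ with one edge per cell. The area is therefore at least $|q^{-1}(g)|$. Since $q$ is a fixed automorphism, this is at least a fixed positive multiple of $|g|$.

The linear isoperimetric inequality now gives a constant $K$, independent of $n$ and $g$, such that
$$|g|\le K\bigl(|\Phi^ng|+|\Psi^ng|+2|\gamma_n|\bigr).$$
Fix a large $n$ with $K\epsilon_n<1$. Together with (4), this bounds the length of every word read along the line $\ell$, which is absurd.

So no member of $\mathcal L^\pm(\phi_i)$ shares a leaf with a member of $\mathcal L^\pm(\phi_j)$. In particular, $\mathcal L^\pm(\phi_i)\cap\mathcal L^\pm(\phi_j)=\emptyset$. ∎

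## References

- **[BF92]** M. Bestvina and M. Feighn, *A combination theorem for negatively curved groups*, J. Differential Geom. 35 (1992), 85–101; addendum and correction, 43 (1996), 783–788.
- **[BFH97]** M. Bestvina, M. Feighn and M. Handel, *Laminations, trees, and irreducible automorphisms of free groups*, Geom. Funct. Anal. 7 (1997), 215–244.
- **[BFH00]** M. Bestvina, M. Feighn and M. Handel, *The Tits alternative for* $\mathrm{Out}(F_n)$ *I*, Ann. of Math. 151 (2000), 517–623.
- **[BH92]** M. Bestvina and M. Handel, *Train tracks and automorphisms of free groups*, Ann. of Math. 135 (1992), 1–51.
- **[Bri00]** P. Brinkmann, *Hyperbolic automorphisms of free groups*, Geom. Funct. Anal. 10 (2000), 1071–1089.
- **[Coo87]** D. Cooper, *Automorphisms of free groups have finitely generated fixed point sets*, J. Algebra 111 (1987), 453–456.
- **[DT18]** S. Dowdall and S. J. Taylor, *Hyperbolic extensions of free groups*, Geom. Topol. 22 (2018), 517–570.
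- **[FH18]** M. Feighn and M. Handel, *Algorithmic constructions of relative train track maps and CTs*, Groups Geom. Dyn. 12 (2018); arXiv:1411.6302.
- **[Ger98]** S. M. Gersten, *Cohomological lower bounds for isoperimetric functions on groups*, Topology 37 (1998), 1031–1072.
- **[Gho20]** P. Ghosh, *Limits of conjugacy classes under iterates of hyperbolic elements of* $\mathrm{Out}(\mathbb F)$, Groups Geom. Dyn. 14 (2020).
- **[Gho23]** P. Ghosh, *Relative hyperbolicity of free-by-cyclic extensions*, Compos. Math. 159 (2023); arXiv:1802.08570.
- **[GG23]** P. Ghosh and F. Gültepe, *Relative hyperbolicity of free extensions of free groups*, arXiv:2307.09674.
- **[GG25]** P. Ghosh and F. Gültepe, *Geometry of free extensions of free groups via automorphisms with fixed points on the complex of free factors*, Algebr. Geom. Topol. 25 (2025), 4357–4389; arXiv:2404.19058.
- **[GM22]** P. Ghosh and M. Mj, *Regluing graphs of free groups*, Algebr. Geom. Topol. 22 (2022); arXiv:2011.01256.
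- **[HM09]** M. Handel and L. Mosher, *Subgroup classification in* $\mathrm{Out}(F_n)$, arXiv:0908.1255.
- **[HM20]** M. Handel and L. Mosher, *Subgroup decomposition in* $\mathrm{Out}(F_n)$, Mem. Amer. Math. Soc. 264 (2020).
- **[Mit97]** M. Mitra, *Ending laminations for hyperbolic group extensions*, Geom. Funct. Anal. 7 (1997), 379–402.
- **[Mos97]** L. Mosher, *A hyperbolic-by-hyperbolic hyperbolic group*, Proc. Amer. Math. Soc. 125 (1997), 3447–3455.
- **[Uya19]** C. Uyanik, *Hyperbolic extensions of free groups from atoroidal ping-pong*, Algebr. Geom. Topol. 19 (2019); arXiv:1711.07923.
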